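\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tM}{\widetilde M}
\newcommand{\tK}{\widetilde K}
\newcommand{\tR}{\widetilde R}
\newcommand{\bY}{\overline Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
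\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title{Coisotropy Representations of Complexity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group, $H$ an arbitrary closed subgroup and $\mm=(\lie g/\lie h)^*$ the coisotropy representation. Is the algebra of invariants $\OO(\mm)^H$ finitely generated, and if so, what are its relations? When $G/H$ has complexity one we show that it is finitely generated with at most one relation: it is a polynomial ring or a flat deformation of a Kleinian singularity over an affine space. In the special case where $H$ is connected and reductive, the bound on the number of relations was conjectured by Panyushev. In complexity two finite generation fails.
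\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Let $G$ be a connected complex reductive group with Borel subgroup $B$, and let $H\subset G$ be a closed subgroup which need not be reductive or connected. The cotangent space $\mm:=(\lie g/\lie h)^*$ of $X:=G/H$ at the base point is the \emph{coisotropy representation} of $H$. Writing $\OO(\cdot)$ for regular functions, we put
$$
R:=\OO(\mm)^H=\OO(T^*X)^G .
$$
This is a graded algebra with a Poisson bracket of degree $-1$. The \emph{complexity} $c$ of $X$ is the codimension of a general $B$-orbit. The \emph{rank} $r$ is defined so that $c+r$ is the codimension of a general orbit of the unipotent radical of $B$. By a theorem of \textsc{Knop} \cite{Kn90}, the elements of $R$ which are integral over the image of $\OO(\lie g^*)^G$ form a polynomial ring $Z$ in $r$ variables, and $R=Z$ if $c=0$ (see also \cite{Pa90}).

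For $c=1$ there are two basic questions. The first is Hilbert's fourteenth problem: is $R$ finitely generated? This is clear if $H$ is reductive, but for other $H$ it has had to be assumed, as in \cite{Pa24}. One knows that $\OO(X)$ is finitely generated in complexity one \cite{Kn93}, but this does not help since $T^*X$ has larger complexity. The second question concerns the relations. Here \textsc{Panyushev} \cite{Pa95} proposed the following.

\begin{conjecture}\label{conj}
If $H$ is connected and reductive and $c=1$, then $\Spec R$ is an affine space or a hypersurface.
\end{conjecture}

In \cite{Pa24} this is verified, case by case, for simple $G$ and for the spaces $(G\times H)/H$ with $G$ simple. The closest general result we know of is due to \textsc{Losev} \cite{Lo09}: for reductive $H$ and any $c$, the fibers of $\Spec R\to\Spec Z$ are normal and Cohen--Macaulay. His arguments use slices in affine varieties, which are not available when $H$ is not reductive.

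We answer both questions for all closed subgroups $H$, without using any classification of homogeneous spaces. \emph{If $c=1$, then $R$ is a polynomial ring over $Z$ in at most one variable, or else $\Spec R$ is a hypersurface in $\Spec Z\times\C^3$, flat over $\Spec Z$, whose fiber over the origin is a Kleinian singularity} (Theorem~\ref{thm:main}). In particular, $R$ is finitely generated, and the conclusion of Conjecture~\ref{conj} holds with no hypothesis on $H$.

The paper is organized as follows. In \S\ref{sec:prelim} we recall a Galois cover of $T^*X$ constructed by Knop, Vinberg and Timashev. In complexity one its invariant rational functions are just the rational functions on $T^*\PP^1\times\C^r$, and the problem is to decide which of them are regular. In \S\ref{sec:sheaves} we compute the global sections of certain sheaves of algebras on $\PP^1$ (Proposition~\ref{prop:sections}). In \S\ref{sec:valuations} we show that the regular invariants of the cover are the sections of such a sheaf (Theorem~\ref{thm:cover}). The point is that the valuation attached to an invariant divisor satisfies two opposite estimates, one coming from the Liouville form and one from the Poisson bracket.

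In \S\ref{sec:main} we descend to $T^*X$ and prove the main theorem. For reductive $H$ it follows that the invariant differential operators on $X$ form a family of quantized Kleinian singularities (Corollary~\ref{cor:quantum}). Particular families of this kind occur in \cite{ELOR} and \cite{CPV}. Finally, in \S\ref{sec:two} we exhibit a homogeneous space of complexity two for which $R$ is not finitely generated (Theorem~\ref{thm:two}). Thus the bound on the complexity is sharp.

\bigskip
\section{Preliminaries on Cotangent Bundles}\label{sec:prelim}
Set $M:=T^*X$ and let $\mu\colon M\to\lie g^*$ be the moment map. We need the following result of \textsc{Timashev} \cite[Theorem~3, \S 4]{Ti06}. For quasi-affine $X$ it goes back to \textsc{Knop} \cite{Kn94a} and \textsc{Vinberg} \cite{Vi01}.

\begin{theorem}\label{thm:timashev}
There are a parabolic subgroup $Q=Q_u\rtimes L$ of $G$ and a dense open $Q$-stable subset $X_1\subset X$ with the following properties.
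\begin{enumerate}
\item $X_1\simeq Q\times^L(F\times A\times C)$, where $F$ is a flag variety of $L$, $A$ is a quotient torus of $L$ of dimension $r$, and $C$ is a smooth variety of dimension $c$ with trivial $L$-action.
\item Let $Y\subset M$ be the conormal bundle of the foliation of $X_1$ by $Q_u$-orbits, so that
$$
Y\simeq Q_u\times T^*F\times(A\times\lie a^*)\times T^*C .
$$
Then $G\times^QY\to M$ is dominant, and $\C(G\times^QY)$ is a finite Galois extension of $\C(M)$.
\item The Galois group $W$ acts faithfully and linearly on $\lie a^*$ in such a way that the projection $G\times^QY\to\lie a^*$ is $W$-equivariant.
\end{enumerate}
\end{theorem}

The group $W$ is the little Weyl group of $X$. Put $S:=\OO(\lie a^*)$. Then $S^W$ is the polynomial ring $Z$ of the introduction \cite[\S 6]{Kn90}.

Let $\bY$ be the normalization of the closure of $Y$ in $M$. It contains $Y$ as an open subset. Since $G/Q$ is complete, $G\times^Q\bY\to M$ is proper, and we form its Stein factorization
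$$
G\times^Q\bY\longrightarrow\tM\longrightarrow M .
$$
Thus $\tM$ is normal, the first map is proper and birational, and $M=\tM/W$. The actions of $G$ and of $\C^*$ (multiplication in the fibers) lift to $\tM$. These groups are connected, so they commute with $W$. Define
$$
K:=\C(M)^G,\quad \tK:=\C(\tM)^G=\C(Y)^Q,\quad \tR:=\OO(\tM)^G=\OO(\bY)^Q .
$$
Then $K=\tK^W$ and $R=\tR^W$. The center of $\lie l$ acts trivially on $F$ and maps onto $\lie a$. Hence the linear functions on $\lie a^*$ are restrictions to $Y$ of components of $\mu$, and so $S\subset\tR$. By (3), the field $\tK$ is generated by $K$ and $S$.

\emph{From now on, except in \S\S\ref{sec:sheaves} and \ref{sec:two}, we assume that $c=1$.} Since $X$ is unirational, the curve $C$ is rational. Shrinking $X_1$ we may suppose that $C$ is open in the affine line. Let $x$ be the coordinate on $C$ and write covectors as $p\,dx$. The commutator subgroup of $L$ has a dense orbit in $T^*F$ \cite{Ri74}, and $L$ is transitive on $A$. It follows that
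\begin{equation}\label{eq:inclusion}
\tK=\C(\lie a^*)(x,p)\quad\text{and}\quad \tR\subset\OO(C)\otimes S[p].
\end{equation}
In the grading given by $\C^*$, the function $x$ has degree $0$, while $p$ and the linear functions on $\lie a^*$ have degree $1$.

The projection $Y\to T^*(F\times A\times C)$ is the Hamiltonian reduction of $T^*X_1$ by $Q_u$, so restriction to $Y$ preserves brackets of invariant functions. Therefore, with a suitable sign convention, $K$ is a Poisson subfield of $\tK$ for the bracket
$$
\{p,x\}=1,\qquad \{S,\tK\}=0 .
$$

Choose a basis $f_1,\dots,f_r$ of the characters of $A$ and write covectors on $A$ as $\sum_i\chi_i\,df_i/f_i$. Then $S=\C[\chi_1,\dots,\chi_r]$.

\begin{lemma}\label{lem:liouville}
The form
$$
\theta:=p\,dx+\sum_i\chi_i\frac{df_i}{f_i}
$$
on $Y$ is regular at the generic point of every prime divisor $D\subset\bY$.
\end{lemma}

\begin{proof}
The Liouville form of $M$ pulls back to a regular form on $\bY$. On $Y$ it equals $\theta+\varphi^*\theta_F$, where $\varphi\colon Y\to T^*F$ is the projection and $\theta_F$ is the Liouville form of $T^*F$. The moment map $T^*F\to[\lie l,\lie l]^*$ is proper. Its composition with $\varphi$ is given by components of $\mu$, hence extends to $\bY$. By the valuative criterion $\varphi$ is defined at the generic point of $D$, so $\varphi^*\theta_F$ is regular there.
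\end{proof}

\bigskip
\section{Sheaves of Algebras on the Projective Line}\label{sec:sheaves}
In this section $S$ may be any polynomial ring whose variables have positive degrees. Let $S_+$ be its homogeneous maximal ideal. We grade
$$
\cP:=\C(x)\otimes S[p]
$$
by $\deg x=0$ and $\deg p=1$, and we let $\eps\colon\cP\to\C(x)[p]$ denote reduction modulo $S_+$. The \emph{order} of an element of $\cP$ is its degree in $p$, and its \emph{leading term} is the term of highest order. For $a\in\PP^1$ let $\OO_a\subset\C(x)$ be the local ring, and set
$$
t_a:=x-a,\quad h_a:=(x-a)p\quad(a\neq\infty),\qquad t_\infty:=1/x,\quad h_\infty:=-xp .
$$
In all cases $p\,dx=h_a\,dt_a/t_a$. We drop the index $a$ when the point is understood.

\begin{definition}
An \emph{indicial system} is a family of monic homogeneous polynomials $P_a\in S[h_a]$ of degrees $N_a\geq1$, $a\in\PP^1$, such that $P_a=h_a$ for all but finitely many $a$. Given such a system, put $w_a:=P_a/t_a$ and
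$$
\cA_a:=(\OO_a\otimes S)[h_a,w_a]\subset\cP .
$$
The associated sheaf $\cA$ on $\PP^1$ is given by $\cA(U):=\bigcap_{a\in U}\cA_a$.
\end{definition}

Using the relation $P_a=tw$ one sees that $\cA_a$ is the free $(\OO_a\otimes S)$-module with basis
\begin{equation}\label{eq:basis}
b_k:=h^jw^i,\qquad k=iN_a+j,\quad i\geq 0,\quad 0\leq j<N_a .
\end{equation}
Here $b_k$ has order $k$ and leading term $t^{-\lfloor k/N_a\rfloor}h^k$. At all but finitely many points $a'$ we have $\cA_{a'}=\OO_{a'}\otimes S[p]$, so the $b_k$ remain a basis in a neighborhood of $a$.

Let $\cF_k\subset\cA$ be the subsheaf of sections of order at most $k$. Identify $p$ with the vector field $\partial/\partial x$, so that $h=t\,\partial/\partial t$. Then
$$
\cF_k/\cF_{k-1}=\cL_k\otimes S,
$$
where $\cL_k$ is the sheaf of sections of $T_{\PP^1}^{\otimes k}$ vanishing to order at least $k-\lfloor k/N_a\rfloor$ at each $a$. We put
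$$
\Lambda:=\bigoplus_{k\geq0}H^0(\cL_k)\subset\C(x)[p],\qquad \kappa:=2-\sum_a\Bigl(1-\frac1{N_a}\Bigr).
$$
Note that $\deg\cL_k\leq k\kappa$. The following is classical (for Kleinian singularities see \cite{Sl80}).

\begin{lemma}\label{lem:klein}
Suppose that $\kappa>0$. Then $H^1(\cL_k)=0$ for all $k\geq0$, and $\Lambda$ is the coordinate ring of a Kleinian singularity. It has three generators and one relation, as in Table~\ref{tab}.
\end{lemma}

\begin{table}[h]
\begin{tabular}{c|c|c|c}
the $N_a$ & type & degrees of generators & degree of relation\\ \hline
$m,n\geq 1$ & $\mathsf A_{m+n-1}$ & $1,\ m,\ n$ & $m+n$\\
$2,2,n\geq2$ & $\mathsf D_{n+2}$ & $2,\ n,\ n+1$ & $2n+2$\\
$2,3,3$ & $\mathsf E_6$ & $3,\ 4,\ 6$ & $12$\\
$2,3,4$ & $\mathsf E_7$ & $4,\ 6,\ 9$ & $18$\\
$2,3,5$ & $\mathsf E_8$ & $6,\ 10,\ 15$ & $30$
\end{tabular}
\medskip
\caption{The cases with $\kappa>0$. All $N_a$ not listed equal $1$.}\label{tab}
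\end{table}

\begin{proof}
The first column lists the solutions of $\kappa>0$. In the first row we may take the two points to be $0$ and $\infty$. Then $\deg\cL_k=\lfloor k/m\rfloor+\lfloor k/n\rfloor\geq0$, and $\Lambda$ is spanned by the $x^ih_0^k$ with $-k/m\leq i\leq k/n$. It is generated by $h_0$, $x^{-1}h_0^m$ and $xh_0^n$, with the obvious relation.

In the other rows there is a binary polyhedral group $\Gamma\subset\SL_2$ whose quotient map $q\colon\PP^1\to\PP^1$ is branched over the three points with indices $N_a$. Locally $t=s^{N_a}$, and $t^i(s\,\partial/\partial s)^k$ is regular exactly when $iN_a+k\geq0$. Hence $\cL_k=(q_*T_{\PP^1}^{\otimes k})^\Gamma$ and $H^j(\cL_k)=H^j(\PP^1,\OO(2k))^\Gamma$. So $H^1(\cL_k)=0$, and $\Lambda=\OO(\C^2)^\Gamma$ with degrees halved.
\end{proof}

\begin{proposition}\label{prop:sections}
The $S$-module $H^0(\cA)$ has a homogeneous basis which $\eps$ maps bijectively to a basis of a subalgebra $\Lambda'\subset\Lambda$.
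\begin{enumerate}
\item If $\kappa>0$, then $\Lambda'=\Lambda$.
\item If $\kappa<0$, then $\Lambda'=\C$.
\item If $\kappa=0$, then $\Lambda=\C[g]$ where $g$ has degree $2$, $3$, $4$ or $6$. If $g$ is the leading term of an element of $H^0(\cA)$, then $\Lambda'=\Lambda$. Otherwise $\Lambda'=\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
The leading term of a global section lies in $\Lambda\otimes S$. Suppose that every homogeneous $\lambda\in\Lambda$ is the leading term of a global section. We can take this section to be homogeneous of the same degree as $\lambda$, and then $\eps$ maps it to $\lambda$. By induction on the order, such lifts of a homogeneous basis of $\Lambda$ form an $S$-basis of $H^0(\cA)$. This applies in case (1), since $H^1(\cF_k)=0$ for all $k$ by Lemma~\ref{lem:klein}. It also applies in case (2), where $\Lambda=\C$.

If $\kappa=0$, the $N_a>1$ are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $e$ be their least common multiple. One computes that $\deg\cL_k$ is $0$ for $k\equiv0$, is $-2$ for $k\equiv-1$, and is $-1$ for all other $k$ modulo $e$. Thus $\Lambda=\C[g]$ where $g$ generates $\cL_e$, and multiplication by $g$ gives isomorphisms $\cL_k\simeq\cL_{k+e}$. If $g$ is a leading term, so are its powers, and we conclude as before.

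Assume that $g$ is not a leading term. For $j\geq1$ the extension $\cF_{je}/\cF_{je-2}$ gives an $S$-linear connecting map
$$
\partial_j\colon H^0(\cL_{je})\otimes S\longrightarrow H^1(\cL_{je-1})\otimes S
$$
between free modules of rank one. Since $H^1(\cF_{e-2})=0$, our assumption implies that $\partial_1(g)\neq0$. The $j$th powers of local lifts of $g$ are local lifts of $g^j$, and comparing \v Cech cocycles we get $\partial_j(g^j)=jg^{j-1}\partial_1(g)\neq0$. So every $\partial_j$ is injective. Hence no global section has positive order, and $H^0(\cA)=S$.
\end{proof}

\bigskip
\section{The Method of Valuations}\label{sec:valuations}
We return to the situation of \S\ref{sec:prelim}, so that $S=\OO(\lie a^*)$ and $\tR\subset\cP\subset\tK$.

\begin{theorem}\label{thm:cover}
There is an indicial system such that $\tR=H^0(\cA)$. Each $P_a$ is a product of factors $h_a-\ell$ where the $\ell$ are linear functions on $\lie a^*$.
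\end{theorem}

Let $E\subset\tM$ be a $G$-stable prime divisor. If $\ord_E$ is nontrivial on $\tK$, then its restriction is a positive multiple of a valuation $v_E$ with value group $\Z$. Let $\cV$ be the set of these valuations. Since $\tM$ is normal and the poles of an invariant function are $G$-stable, we have
\begin{equation}\label{eq:krull}
\tR=\{f\in\tK\mid v(f)\geq0\text{ for all }v\in\cV\}.
\end{equation}
So we have to determine the shape of the elements of $\cV$. We start with the restrictions imposed by the bracket.

\begin{lemma}\label{lem:poisson}
Let $v\in\cV$ and $f,g\in\tK$.
\begin{enumerate}
\item The valuation ring $\OO_v$ is closed under the bracket.
\item $v(\{f,g\})\geq v(f)+v(g)-1$.
\item If $v(z)>0$ for some nonzero $z\in S$, then $v(\{f,g\})\geq v(f)+v(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=v_E$ and let $E_0$ be the image of $E$ in $M$. The discrete valuation ring $\OO':=\OO_v\cap K=\OO_{M,E_0}\cap K$ is closed under the bracket because $M$ is symplectic. Since $S$ is central and finite over $Z\subset\OO'$, the ring $\OO'[S]$ is a Poisson algebra, finite over $\OO'$, with fraction field $\tK$. By a theorem of \textsc{Kaledin} \cite{Ka09}, a Poisson bracket on an excellent domain over a field of characteristic zero extends to the normalization. Now $\OO_v$ is a localization of the normalization of $\OO'[S]$, and we have (1).

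The function $\beta(f,g):=\{f,g\}/fg$ on $\tK^*\times\tK^*$ is alternating, and in each variable it turns products into sums. Let $\pi$ be a uniformizer of $\OO_v$. For units $u,u'$ we have $\beta(u,u')\in\OO_v$ and $\beta(\pi,u)\in\pi^{-1}\OO_v$, which gives (2). In (3) write $z=\pi^ku'$ with $k>0$. Since $z$ is central, $k\beta(\pi,u)=-\beta(u',u)\in\OO_v$. Hence $\beta$ has values in $\OO_v$.
\end{proof}

For $a\in\PP^1$, a linear function $\ell$ on $\lie a^*$ and an integer $n\geq1$, let $v_{a,\ell,n}$ be the valuation of $\tK$ defined by
$$
v_{a,\ell,n}\Bigl(\sum_{i,j}c_{ij}\,t_a^i(h_a-\ell)^j\Bigr):=\min\{ni+j\mid c_{ij}\neq0\},\qquad c_{ij}\in\C(\lie a^*).
$$
The next result resembles the description of the invariant valuations of $\C(X)$ by points of $\PP^1$ and linear data \cite{Ti97}.

\begin{proposition}\label{prop:valuations}
Let $v\in\cV$.
\begin{enumerate}
\item If $v$ is trivial on $\C(x)$, then $v\geq0$ on $\cP$.
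\item If $v$ is nontrivial on $\C(x)$, then $v=v_{a,\ell,n}$ for some $a$, $\ell$ and $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=v_E$. The strict transform of $E$ in $G\times^Q\bY$ has the form $G\times^QD$ for a prime divisor $D\subset\bY$, and $\ord_D$ restricts to a positive multiple of $v$ on $\tK$. Let $\OO_D$ be the local ring of $\bY$ along $D$, with uniformizer $\varpi$. Recall that $S\subset\OO_D$.

(1) The function $x$ is regular along $D$ and is not constant on $D$. Thus $dx$ and $d\varpi$ are independent at a general point of $D$, and there is a derivation $\xi$ of $\OO_D$ with $\xi(x)=1$ and $\xi(\varpi)=0$. Then $\xi(f)/f\in\OO_D$ for every nonzero rational function $f$. By Lemma~\ref{lem:liouville},
$$
p=\theta(\xi)-\sum_i\chi_i\,\xi(f_i)/f_i\in\OO_D .
$$

(2) Let $a$ be the point with $v(t_a)>0$. Take a derivation of $\OO_D$ sending $\varpi$ to $1$ and let $\xi$ be its product with $\varpi$. Then $\xi(f)/f\in\ord_D(f)+\varpi\OO_D$ for every nonzero rational function $f$, and Lemma~\ref{lem:liouville} gives
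$$
\theta(\xi)=h\,\frac{\xi(t)}t+\sum_i\chi_i\frac{\xi(f_i)}{f_i}\in\varpi\OO_D .
$$
Since $\xi(t)/t$ is a unit, it follows that $v(u)>0$ where
$$
u:=h-\ell,\qquad \ell:=-\sum_i\frac{\ord_D(f_i)}{\ord_D(t)}\,\chi_i .
$$

On the other hand, $\{u,t\}=t$. By Lemma~\ref{lem:poisson}(2) we have $v(u)\leq1$, so $u$ is a uniformizer of $\OO_v$. The inequality of Lemma~\ref{lem:poisson}(3) fails for $u$ and $t$, so $v$ is trivial on $\C(\lie a^*)$.

Put $n:=v(t)$. The derivation $\{u,\cdot\}$ preserves $\OO_v$ and kills $u$ and $\C(\lie a^*)$. It therefore induces a $\C(\lie a^*)$-linear derivation of the residue field. This derivation sends the nonzero class of $t/u^n$ to itself, so this class is transcendental over $\C(\lie a^*)$. Consequently, in a polynomial $\sum c_{ij}t^iu^j$ the terms with minimal $ni+j$ cannot cancel, and $v=v_{a,\ell,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
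For $a\in\PP^1$ let $\cV_a$ consist of the valuations $v_{a,\ell,n}$ which belong to $\cV$, together with $v_{a,0,1}$ if $a\in C$. By \eqref{eq:inclusion}, \eqref{eq:krull} and Proposition~\ref{prop:valuations},
$$
\tR=\{f\in\cP\mid v(f)\geq0\text{ for all }a\in\PP^1\text{ and }v\in\cV_a\}.
$$
If the divisor $D$ in the proof of Proposition~\ref{prop:valuations}(2) meets $Y$, then $a\in C$, the divisor is given on $Y$ by $x=a$, and $v=v_{a,0,1}$. Only finitely many prime divisors of $\bY$ miss $Y$. Hence each $\cV_a$ is finite, and $\cV_a=\{v_{a,0,1}\}$ for all but finitely many $a$. Moreover, no $\cV_a$ is empty. For otherwise $1/t_a$ would be an element of degree $0$ of $\tR$, and such elements are integral over $R_0=\C$.

Fix $a$ and define
$$
P_a:=\prod_\ell(h-\ell)^{n_\ell},
$$
where $\ell$ runs through the distinct linear functions occurring in $\cV_a$ and $n_\ell$ is the largest $n$ with $v_{a,\ell,n}\in\cV_a$. This is an indicial system. It remains to show that $f\in\cP$ lies in $\cA_a$ if and only if $v(f)\geq0$ for all $v\in\cV_a$.

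The condition is necessary because $v(h)\geq0$ and $v(w)=n_\ell-n\geq0$ for $v=v_{a,\ell,n}\in\cV_a$. Conversely, let $f$ satisfy the condition and have order $k$. Consider its Laurent expansion $f=\sum_it^ig_i$, where the $g_i\in S[h]$ have degree at most $k$ in $h$. Then
$$
v_{a,\ell,n}(f)=\min_i\,(ni+\ord_{h=\ell}g_i).
$$
So for $i<0$ the polynomial $g_i$ is divisible by $P_a^{-i}$, and $g_i=0$ if $-iN_a>k$. Thus $f$ has a pole of order at most $\lfloor k/N_a\rfloor$ in $t$. Subtracting an $(\OO_a\otimes S)$-multiple of the element $b_k$ of \eqref{eq:basis} we can lower the order of $f$, and by induction $f\in\cA_a$.
\end{proof}

\bigskip
\section{Homogeneous Spaces of Complexity One}\label{sec:main}
We can now state our main result.

\begin{theorem}\label{thm:main}
Let $H$ be any closed subgroup of $G$ such that $G/H$ has complexity one. Then $R=\OO(\mm)^H$ is a free $Z$-module, and one of the following holds.
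\begin{enumerate}
\item $R=Z$.
\item $R=Z[f]$ is a polynomial ring over $Z$, where $f$ is homogeneous of degree $2$, $3$, $4$ or $6$.
\item $R=Z[u_1,u_2,u_3]/(\Phi)$, where $\Phi$ reduces modulo $Z_+$ to the equation of a Kleinian singularity. The $u_i$ and $\Phi$ are homogeneous with degrees as in Table~\ref{tab}. The Poisson bracket is $Z$-bilinear and is given by $\{u_1,u_2\}=\partial\Phi/\partial u_3$ and its cyclic permutations.
\end{enumerate}
If $H$ is reductive, then {\rm(3)} holds.
\end{theorem}

\begin{corollary}
If $G/H$ has complexity one, then $\OO(\mm)^H$ is finitely generated, and its spectrum is an affine space or a hypersurface.
\end{corollary}

To pass from $\tR$ to $R$ we need two lemmas about the action of $W$. The first rests on purity of the branch locus, in the spirit of Knop's proof that $W$ is a reflection group.

\begin{lemma}\label{lem:inertia}
The group $W$ is generated by elements which fix a prime divisor of $\tM$ pointwise.
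\end{lemma}

\begin{proof}
These elements generate a normal subgroup $W_1$. The finite map $\tM/W_1\to M$ is unramified in codimension one, hence \'etale by purity. The zero section over $X_1$ lies in $Y$, so it lifts to $\tM$. Thus our covering has a section over $X_1$. Since $X$ is normal, the section extends to $X$. But $X$ is a deformation retract of $M$ and $\tM/W_1$ is connected. Hence the covering is trivial and $W_1=W$.
\end{proof}

\begin{lemma}\label{lem:trivial}
We have $\eps(\sigma f)=\eps(f)$ for all $f\in\tR$ and $\sigma\in W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inertia} we may assume that $\sigma\neq1$ fixes a prime divisor $E$ pointwise. Then $E$ is a component of the fixed set of $\sigma$, so it is stable under $G\times\C^*$. For every $f\in\tR$ the function $\sigma f-f$ vanishes on $E$. Since $\sigma$ acts nontrivially on $S$, some nonzero element of $S$ vanishes on $E$. So $v:=v_E$ is defined and is not of the form $v_{a,\ell,n}$. By Proposition~\ref{prop:valuations} it is trivial on $\C(x)$ and non-negative on $\cP$.

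Let $I:=\{g\in\cP\mid v(g)>0\}$. This ideal is homogeneous because $E$ is $\C^*$-stable. By Lemma~\ref{lem:poisson}(3) it is stable under $\partial/\partial p=\{\cdot,x\}$. If $g\in I$ is homogeneous of degree $k$, then $\partial^kg/\partial p^k\in I\cap\C(x)=(0)$, which says that $\eps(g)=0$. Thus $\eps(I)=0$, and the lemma follows since $\sigma f-f\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cover} and Proposition~\ref{prop:sections}, $\tR$ is a free graded $S$-module and $\eps$ identifies $\tR/S_+\tR$ with $\Lambda'$. Averaging over $W$ and using Lemma~\ref{lem:trivial} we see that $\eps(R)=\Lambda'$. Choose homogeneous elements of $R$ which map to a basis of $\Lambda'$. By the graded Nakayama lemma they form an $S$-basis of $\tR$. Being $W$-invariant, they also form a $Z$-basis of $R$. Hence $R$ is free over $Z$ and
$$
R/Z_+R\simeq\Lambda' .
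$$
If $\Lambda'$ is $\C$ or $\C[g]$, we get (1) or (2).

Otherwise $\Lambda'=\C[u_1,u_2,u_3]/(\Phi_0)$ is as in Lemma~\ref{lem:klein}. Lifting the $u_i$ we obtain a graded surjection $Z[u_1,u_2,u_3]\to R$. Let $J$ be its kernel. Since $R$ is free over $Z$, we have $J/Z_+J=(\Phi_0)$. So $J$ is generated by a homogeneous lift $\Phi$ of $\Phi_0$.

The common zeros of the $\partial\Phi/\partial u_i$ in $\Spec R$ form a cone which meets $\Spec\Lambda'$ only at the origin. This cone is finite over $\Spec Z$, hence has codimension at least two. On its complement the $Z$-bilinear skew biderivations form a line bundle, and the Jacobian bracket of $\Phi$ generates it. Since $R$ is normal, the bracket of $R$ is the Jacobian bracket multiplied by an element of $R$. By Table~\ref{tab} both brackets have degree $-1$, so this element is a constant. It is nonzero because $\tK$ is algebraic over $R$ and has a nonzero bracket. Rescaling $\Phi$ gives (3).

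If $H$ is reductive, then $\mm$ is an orthogonal $H$-module, so its general orbits are closed \cite{Lu72}. Then $K$ is the fraction field of $R$ and $\dim R=r+2$. This rules out (1) and (2).
\end{proof}

\begin{remark}\label{rem:Z}
In case (3), $R$ is a polynomial ring exactly when $\Phi(0,0,0)\notin Z_+^2$. To identify $Z$ in examples, let $Z'$ be the image of $\OO(\lie g^*)^G$ in $R$. The local Artin ring $Z/Z'_+Z$ embeds into $R/Z'_+R$. Hence $Z=Z'$ whenever $R/Z'_+R$ is reduced.
\end{remark}

\begin{corollary}\label{cor:quantum}
Let $H$ be reductive and let $G/H$ have complexity one. Let $\cD$ be the algebra of invariant differential operators on $G/H$ and $\cZ$ its center. Then $\cD$ is generated by $\cZ$ and three further elements. For every maximal ideal $\lie n$ of $\cZ$, the algebra $\gr(\cD/\lie n\cD)$ is the coordinate ring $R/Z_+R$ of a Kleinian singularity.
\end{corollary}

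\begin{proof}
Since $G/H$ is affine we have $\gr\cD=R$, and $\gr\cZ=Z$ by \cite{Kn94b}. So $\cD$ is generated by $\cZ$ and lifts of the $u_i$. Lifts of a homogeneous $Z$-basis of $R$ form a $\cZ$-basis of $\cD$ which is compatible with the filtration. This gives the last claim.
\end{proof}

For the spaces $(G\times H)/H$ with $H$ connected and reductive, the algebra $\cD$ is $U(\lie g)^H$. Thus the corollary applies to every branching problem with one ``missing label.''

In the examples below, and in \S\ref{sec:two}, we write an element of the $i$th copy of $\lie{sl}_2^*\simeq\lie{sl}_2$ as $\left(\begin{smallmatrix}\alpha_i&\beta_i\\ \gamma_i&-\alpha_i\end{smallmatrix}\right)$ and put $c_i:=\alpha_i^2+\beta_i\gamma_i$. We identify $s\in\C$ with $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. This element fixes $\gamma_i$ and $c_i$ and sends $\alpha_i$ to $\alpha_i+s\gamma_i$.

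\begin{example}
Let $G=\SL_2\times\SL_2$ and let $H=\{(s,s)\mid s\in\C\}$, a unipotent group. On $\mm$ we have $\gamma:=\gamma_1=-\gamma_2$. Put $\alpha:=\alpha_1+\alpha_2$. Then $R[\gamma^{-1}]=\C[c_1,c_2,\alpha,\gamma^{\pm1}]$. The invariant
$$
\Pi:=(\alpha^2-c_1-c_2)^2-4c_1c_2
$$
vanishes where $\gamma=0$, so $\delta:=\Pi/\gamma$ lies in $R$. The three-dimensional domain $\C[c_1,c_2,\alpha,\delta]/(\Pi)$ embeds into $\OO(\mm)/(\gamma)$, since $c_1$, $c_2$ and $\delta$ are algebraically independent there. Hence
$$
R=\C[c_1,c_2][\alpha,\gamma,\delta]/(\gamma\delta-\Pi),
$$
and the type is $\mathsf A_3$.
\end{example}

\begin{example}
Let $G=\SL_2\times\SL_2$ and let $H$ consist of the pairs $(\diag(s^m,s^{-m}),\diag(s^n,s^{-n}))$, where $m,n>0$ are coprime. On $\mm$ we have $(\alpha_1,\alpha_2)=(nz,-mz)$. The invariants are generated by $c_1$, $c_2$, $z$, $u:=\beta_1^n\gamma_2^m$ and $u':=\gamma_1^n\beta_2^m$, with the relation
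$$
uu'=(c_1-n^2z^2)^n(c_2-m^2z^2)^m .
$$
The type is $\mathsf A_{2m+2n-1}$.
\end{example}

\begin{example}
Let $H=\SL_3$ be diagonally embedded in $G=\SL_3^3$, so that $\mm\simeq\lie{sl}_3\oplus\lie{sl}_3$. By \cite{Te86}, $R$ has minimal generators of degrees $2,2,2,3,3,3,3,4,6$ and a relation of degree $12$. The only row of Table~\ref{tab} which fits is $\mathsf E_6$. This agrees with the $\mathsf E_6$-symmetry of the algebra $\cD$ found by computation in \cite{CPV}.
\end{example}

\bigskip
\section{A Homogeneous Space of Complexity Two}\label{sec:two}
In complexity two the number of generators is unbounded even for tori. Take the one-dimensional torus with exponents $(1,1,n)$ in $\SL_2^3$. Then $\dim R=7$, and the $n+1$ invariants $\beta_1^i\beta_2^{n-i}\gamma_3$ are part of a minimal system of generators. For non-reductive $H$ we lose finite generation altogether.

\begin{theorem}\label{thm:two}
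Let $z_1,\dots,z_4\in\C$ be distinct, let $G=\SL_2^4$ and let $H$ be the unipotent subgroup
$$
H:=\Bigl\{(s_1,\dots,s_4)\in\C^4\Bigm|\sum_is_i=\sum_iz_is_i=0\Bigr\}.
$$
Then $G/H$ has complexity two, and $R=\OO(\mm)^H$ is not finitely generated.
\end{theorem}

The mechanism is that of \textsc{Zariski}'s section rings which are not finitely generated \cite{Za62}; compare \cite{Na59} and \cite{To08}. The surface behind the example is Okamoto's surface for the sixth Painlev\'e equation \cite{Ok79}. Our proof uses only \S\ref{sec:sheaves}.

The subspace $\mm$ is given by $\gamma_i=z_i\eta-\zeta$, where $\zeta$ and $\eta$ are free parameters. We have the rational invariants
$$
x:=\frac\zeta\eta,\qquad \tau:=\sum_i\alpha_i,\qquad p:=\sum_i\frac{\alpha_i}{x-z_i}.
$$
Put $S:=\C[c_1,\dots,c_4,\tau]$ and let $\cA$ be the sheaf of the indicial system
$$
P_{z_i}:=h^2-c_i,\qquad P_\infty:=h+\tau,\qquad P_a:=h\ \text{ for all other }a .
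$$
The diagonally embedded torus of $\SL_2$ normalizes $H$. It gives a grading $R=\bigoplus_{j\in\Z}R^{(j)}$ in which $\alpha_i$, $\beta_i$ and $\gamma_i$ have weights $0$, $-1$ and $1$.

\begin{lemma}\label{lem:weights}
$R^{(j)}=\eta^jH^0(\cA\otimes\OO(j\cdot\infty))$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Where $\eta\gamma_1\cdots\gamma_4\neq0$ we can use $x$, $\eta$, the $\alpha_i$ and the $c_i$ as coordinates. The group $H$ translates $(\alpha_1,\dots,\alpha_4)$ along the common kernel of the linear forms $\tau$ and $p$. Hence $R^{(j)}\subset\eta^j\cP$.

For $a\in\PP^1$ let $E_a\subset\mm$ be the hyperplane $x=a$. Elements of $\cP$ have poles only along the $E_a$, the function $t_a$ vanishes to order one along $E_a$, and the divisor of $\eta$ is $E_\infty$. So it is enough to show that an element of $\cP$ is regular along $E_a$ if and only if it lies in $\cA_a$.

At $a=z_i$ put $p_i:=\sum_{k\neq i}\alpha_k/(x-z_k)$. Since $\gamma_i=-\eta t$, we get
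$$
h=\alpha_i+tp_i,\qquad w=\eta\beta_i+2\alpha_ip_i+tp_i^2 .
$$
At $a=\infty$ we get $w=-\sum_iz_i\alpha_i/(1-z_it)$, and at all other points $w=p$. Thus the elements of $\cA_a$ are regular along $E_a$.

The ring $\cA_a/t\cA_a$ is generated by six elements. For $a=z_i$ these are $\tau$, $h$, $w$ and the $c_k$ with $k\neq i$. For the other $a$ they are $\tau$, $w$ and $c_1,\dots,c_4$. By the formulas above, their restrictions to $E_a$ are algebraically independent: four of them involve one $\beta_k$ each, and the other two are independent linear forms in the $\alpha_k$. So $\cA_a/t\cA_a$ embeds into $\C(E_a)$. Since $\cP=\cA_a[t^{-1}]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The general $H$-orbit in $G/B=(\PP^1)^4$ has codimension two, so $c=2$. For our indicial system $\kappa=0$, and $\deg\cL_k$ is $0$ for even $k$ and $-2$ for odd $k$. By Lemma~\ref{lem:weights} we have $R^{(j)}=0$ for $j<0$.

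Next we show that $R^{(0)}=S$. The space $H^0(\cL_2)$ is spanned by $qp^2$ where $q:=\prod_i(x-z_i)$. Suppose that $qp^2+q_1p+q_0\in H^0(\cA)$ with $q_0,q_1\in\C(x)\otimes S$. At $z_i$ the basis \eqref{eq:basis} begins with $1$, $tp$ and $tp^2-c_i/t$. So $q_1$ is a polynomial in $x$ which vanishes at $z_1,\dots,z_4$. At $\infty$ the basis begins with $1$, $w$ and $w^2$, where $w=\tau x-x^2p$. Therefore
$$
q_1=-2\tau x^3+\text{terms of lower degree in }x .
$$
A polynomial of degree three cannot have four zeros. Hence $qp^2$ is not a leading term, and $H^0(\cA)=S$ by Proposition~\ref{prop:sections}(3).

Finally, $H^1(\cL_k\otimes\OO(\infty))=0$ for all $k$. So the filtration of $R^{(1)}$ by order has successive quotients $H^0(\cL_k\otimes\OO(\infty))\otimes S$, and these are nonzero for all even $k$. Thus $R^{(1)}$ is not a finitely generated $R^{(0)}$-module. Since $R$ has no negative weights, it is not a finitely generated algebra.
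\end{proof}

\begin{remark}
The example also shows that cases (1) and (2) of Theorem~\ref{thm:main} occur. Let $T\simeq\C^*$ be the torus which defines the weights. Then $G/H$ is a homogeneous space of complexity one for $G\times T$, with $T$ acting on the right. Its algebra of invariants is $R^{(0)}=S$, and we are in case (1). The space $G/HT$ also has complexity one, and its coisotropy representation is the hyperplane $\tau=0$. The proof of Lemma~\ref{lem:weights} goes through on this hyperplane, and now
$$
f:=qp^2-\sum_i\frac{q'(z_i)\,c_i}{x-z_i}
$$
is a global section. The algebra of invariants is $\C[c_1,\dots,c_4,f]$, and we are in case (2).
\end{remark}

\end{document}
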